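\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Vol}{\operatorname{Vol}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\allowdisplaybreaks
\begin{document}
\title[The figure-eight knot and Borel sums]{The colored Jones polynomial of the figure-eight knot as an exact combination of Borel sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We replace the asymptotic formula for the $N$-dimensional colored Jones polynomial of the figure-eight knot at $\exp(\xi/N)$ by an identity. If $\xi=u+2p\pi i$ with $p\ge1$ and $u$ near the real interval $|u|<\log((3+\sqrt5)/2)$, it is, for every $N$, an explicit combination of the Borel sums of three series attached to flat connections. This proves a conjecture of Garoufalidis, Gu, Mari\~no and Wheeler for this knot. For every complex $\xi$ at which the three series are defined, an identity of the same shape holds for large $N$.
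\end{abstract}
\keywords{colored Jones polynomial, volume conjecture, Chern--Simons invariant, Reidemeister torsion, Borel summation}
\maketitle

\section{Introduction}
We write $J_N(K;q)$ for the $N$-dimensional colored Jones polynomial of a knot $K\subset S^3$, with value $1$ on the unknot, and $E$ for the figure-eight knot. According to the volume conjecture \cite{Ka,MM}, the growth rate of $J_N(K;e^{2\pi i/N})$ is the simplicial volume of $S^3\setminus K$ divided by $2\pi$. For $E$, Andersen and Hansen \cite{AH} found the leading term, and Murakami and Yokota \cite{MY} found the growth rate after a small perturbation of $2\pi i$. Murakami \cite{M1} then obtained the leading term for real perturbations.

To state his result, put $c:=2\cosh u$ and $a(w):=c-2\cosh w$. If $e^{Nh}=e^{\pm u}$, the formula of Habiro and Le (see \cite{Ma}) reads
\begin{equation}\label{eq:HL}
J_N(E;e^h)=\sum_{k=0}^{N-1}\prod_{l=1}^ka(lh).
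\end{equation}
Put $\kappa:=\log((3+\sqrt5)/2)$. For $-\kappa<u<\kappa$, let $\varphi\in-i(0,\pi/3]$ solve $a(\varphi)=1$, and put
\begin{equation}\label{eq:ST}
\begin{gathered}
S:=\pi iu+\int_{\pi i}^{2\pi i+\varphi}\log a(w)\,dw,\qquad T:=-\frac1{\sinh\varphi},\\
\tau_+:=(-\pi T/h)^{1/2},\qquad \tau_-:=-i\tau_+.
\end{gathered}
\end{equation}
The logarithm is real on the segment of integration, and $\tau_+>0$ for $h\in i\R_{>0}$. These functions extend holomorphically to $u$ near $(-\kappa,\kappa)$. The function $S$ determines a Chern--Simons invariant and $T$ is a Reidemeister torsion (Section~\ref{sec:top}).

\begin{thm}[\cite{M1}]\label{thm:M}
If $0<u<\kappa$ and $h=(u+2\pi i)/N$, then
\[
J_N(E;e^h)\underset{N\to\infty}{\sim}\frac{\tau_+e^{S/h}}{2\sinh(u/2)}.
\]
\end{thm}

Leading terms of $J_N(E;e^{\xi/N})$ have since been found for $\xi=u+2p\pi i$ with $p\ge1$ and any $u>0$ \cite{M2,M3,M4}, for real $\xi>\kappa$ \cite{MT}, and in a region with $0<\Im\xi<\pi/2$ \cite{M5}. The expansion to all orders is related to topological recursion in \cite{HS}. These results are asymptotic. In this paper we prove identities, which account for every exponentially smaller term as well.

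We need three formal series. For $|a(0)|<1$, expand the products in \eqref{eq:HL} in powers of $h$ with $c$ fixed, and sum over all $k\ge0$. The coefficients are rational in $c$, with poles only at $c=3$. So for all $c\ne3$ we obtain the Melvin--Morton--Rozansky series \cite{Ro}
\[
\Phi_0(h)=\frac1{3-c}+\frac{1-c}{(3-c)^4}h^2+\cdots.
\]
Next let $c\ne-1,3$ and $a(\varphi)=1$, and let $V$ be a primitive of $\log a$ with $V'(\varphi)=0$. Write $\frac{z/2}{\sinh(z/2)}=\sum_n b_nz^{2n}$. Formal Gaussian integration of $\exp\bigl(\sum_{n\ge0}b_nh^{2n-1}V^{(2n)}(w)\bigr)$ at $w=\varphi$, divided by its leading term, gives
\[
\Phi_+(h)=1+\frac{c^3-c^2-5c+17}{192\sinh^3\varphi}\,h+\cdots.
\]
We put $\Phi_-(h):=\Phi_+(-h)$.

A series $\Phi=\sum a_nh^n$ is \emph{Borel summable} in the direction $\vartheta$ if $\mathcal B\Phi(\zeta):=\sum a_n\zeta^{n+1}/(n+1)!$ converges near $0$, continues analytically along the ray $\arg\zeta=\vartheta$, and grows at most exponentially on it. Its Borel sum is
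\[
\cS_\vartheta\Phi(h):=h^{-2}\int_0^{e^{i\vartheta}\infty}e^{-\zeta/h}\,\mathcal B\Phi(\zeta)\,d\zeta .
\]
Throughout the paper $Q:=e^{-4\pi^2/h}$.

\begin{thm}\label{thm:main}
Let $-\kappa<u_0<\kappa$, and let $\vartheta<\pi/2$ be sufficiently close to $\pi/2$. For all $u$ in a complex neighborhood of $u_0$, the series $\Phi_0$ and $\Phi_\pm$ are Borel summable in the direction $\vartheta$. For all integers $p\ge1$ and $N\ge1$ their Borel sums converge at $h=(u+2p\pi i)/N$, and
\begin{multline}\label{eq:main}
J_N(E;e^h)=\cS_\vartheta\Phi_0(h)\\
+\frac{(1-Q^p)\,\tau_+}{2\sinh(u/2)}
\Bigl(J_p(E;Q)\,e^{S/h}\,\cS_\vartheta\Phi_+(h)+iB_p(Q)\,e^{-S/h}\,\cS_\vartheta\Phi_-(h)\Bigr).
\end{multline}
Here
\[
B_p(Q):=Q^{-p}\sum_{n=0}^{p-1}(1+Q^{n+1})c_n,\qquad c_n:=\prod_{l=1}^n(Q^p+Q^{-p}-Q^l-Q^{-l}),
\]
and for $u=0$ the quotient $(1-Q^p)/(2\sinh(u/2))$ means its limit $N/p$.
\end{thm}

\begin{rem}
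If $0<u<\kappa$, then $Q$ and $Q^{-p}e^{-S/h}$ decay exponentially as $N\to\infty$, by \eqref{eq:Sigma} below, and $\cS_\vartheta\Phi_+=1+O(1/N)$. So Theorem~\ref{thm:M} and its extension to $p\ge1$ in \cite{M2} are the leading terms of \eqref{eq:main}.
\end{rem}

Garoufalidis, Gu, Mari\~no and Wheeler \cite[Conjectures~1 and~2]{GGMW} predicted an exact formula for $p=1$ and small $u$ in terms of median Borel sums, and found its coefficients for $E$ numerically. We take the median sum $\cS_{\rm med}$ to be the mean of $\cS_\vartheta$ and $\cS_{\pi-\vartheta}$. In our normalization their formula for $E$ is the following.

\begin{cor}\label{cor:med}
For $p=1$, formula \eqref{eq:main} also holds with $\cS_{\rm med}$ in place of $\cS_\vartheta$ and $(1-Q^{-2})/2$ in place of $B_1$. In particular, with $u=0$, for every $N\ge1$ we have
\[
J_N(E;e^{2\pi i/N})=\cS_{\rm med}\Phi_0\Bigl(\frac{2\pi i}N\Bigr)+\frac{N^{3/2}}{3^{1/4}}\,e^{N\Vol(E)/(2\pi)}\,\cS_{\rm med}\Phi_+\Bigl(\frac{2\pi i}N\Bigr).
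\]
\end{cor}

Our second theorem removes the restriction on the parameter. By amphicheirality and complex conjugation it is enough to consider the closed first quadrant.

\begin{thm}\label{thm:all}
Let $\Re\xi\ge0$, $\Im\xi\ge0$, and $c:=2\cosh\xi\notin\{-1,2,3\}$. Let $\varphi$ be any solution of $a(\varphi)=1$, and define $T$ and $\tau_\pm$ by \eqref{eq:ST} with either branch of the square root. Put $S:=\int_0^\varphi\log a(w)\,dw$, along any path avoiding the zeros of $a$, with $\log a(\varphi)=0$.

For all but countably many $\vartheta$ in an interval $(\pi/2-\varepsilon,\pi/2)$, the series $\Phi_0$ and $\Phi_\pm$ are Borel summable in the direction $\vartheta$, and there are $A_\pm\in\Z((Q))$, independent of $N$, such that
\begin{multline}\label{eq:all}
J_N(E;e^h)=\cS_\vartheta\Phi_0(h)\\
+\frac{\tau_+}{2\sinh(\xi/2)}\Bigl(A_+(Q)\,e^{S/h}\,\cS_\vartheta\Phi_+(h)+iA_-(Q)\,e^{-S/h}\,\cS_\vartheta\Phi_-(h)\Bigr)
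\end{multline}
for $h=\xi/N$ and all sufficiently large $N$. If $\Re\xi>0$, the series $A_\pm$ converge for small $Q\ne0$. If $\Re\xi=0$, they are Laurent polynomials.
\end{thm}

\begin{rem}
The values $\xi\ne0$ with $c=2$ are covered by Theorem~\ref{thm:main}. At $c=-1$ and $c=3$ the torsion and the series $\Phi_\pm$ are singular, and we make no claim. Theorem~\ref{thm:all} does not give a closed formula for $A_\pm$ or an explicit lower bound for $N$.
\end{rem}

The integrals we use come from earlier work. They are the state integral of Andersen and Kashaev \cite{AK}, its descendants \cite{GGM}, and an integral with a tangent kernel as in \cite{AH,M1,GGMW}. Fantini and Wheeler \cite{FW} proved the Borel summability of $\Phi_\pm$ for $u=0$. Their idea of following a descending path with several shifted quantum dilogarithms underlies Section~\ref{sec:general}. Kontsevich and Soibelman \cite{KS} proposed deducing resurgence from a Riemann--Hilbert problem with exponential jumps, and Lemma~\ref{lem:RH} follows that point of view. See also \cite{KMM} for analytic interpolations of $J_N$ and their comparison with Borel sums.

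Section~\ref{sec:integral} expresses $J_N$ by three integrals. In Section~\ref{sec:approx} we state the estimates we need and deduce the theorems. Section~\ref{sec:top} explains the topological meaning of the three terms. The estimates are proved in Sections~\ref{sec:local}--\ref{sec:RH}.

\section{Three integrals for the colored Jones polynomial}\label{sec:integral}
From now on $-\pi/2<\arg h<3\pi/2$, and
\[
X:=e^{2\pi iu/h},\qquad Y:=e^{2\pi iw/h}.
\]
An $O$-estimate \emph{in the direction} $\theta$ is uniform for small $h$ with $\arg h$ near $\theta$ and for $u$ near its given value. \emph{Exponentially small} means $O(e^{-\delta/|h|})$ for some $\delta>0$.

Let $S_\gamma(z):=\exp\bigl(\frac14\int\frac{e^{zt}\,dt}{t\sinh(\pi t)\sinh(\gamma t)}\bigr)$ be Faddeev's quantum dilogarithm, where the path is the real line indented above $0$. Put
\[
s(z):=e^{-z^2/(4h)}\,S_\gamma(0)/S_\gamma(-iz),\qquad\gamma:=h/(2i).
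\]
The following facts are standard \cite{Fa,AK}. The function $s$ extends meromorphically in $(z,h)$. Its zeros are the points $\pi i+(m+\frac12)h+2\pi in$ with $m,n\ge0$, its poles are their negatives, and
\begin{equation}\label{eq:s}
s(z)s(-z)=1,\quad\frac{s(z+h/2)}{s(z-h/2)}=2\cosh\frac z2,\quad\frac{s(z+\pi i)}{s(z-\pi i)}=2\cosh\frac{\pi iz}h.
\end{equation}

Let $\theta=\arg h$ and $\Gamma_\theta:=\R_{\ge0}\,i+\R_{\ge0}\,e^{i\theta}$. The directions outside $\pm\Gamma_\theta$ form two intervals. We call the one clockwise from $\Gamma_\theta$ the right gap and the other the left gap. Put $\ell(z):=\log(2\cosh(z/2))$ on $\C\setminus\pm i[\pi,\infty)$. If $z\notin\pm(\pi i+\Gamma_\theta)$, there is a direction $\nu$ in the right gap such that the line $z+\R\nu$ meets the segment $(-\pi i,\pi i)$. Then
\begin{equation}\label{eq:Wor}
\log s(z)=\frac1h\int_0^z\ell(r)\,dr+\frac1h\int_0^{\nu\infty}\frac{\ell(z+r)-\ell(z-r)}{1+e^{2\pi ir/h}}\,dr.
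\end{equation}
For $|\Im z|<\pi$, $\Im h>0$ and $\nu=1$, this is Woronowicz's integral for the quantum dilogarithm (see \cite{GK}), split at $r=0$. The general case follows by analytic continuation. The last term is $O(h)$ locally uniformly in $z$. It is also uniformly $O(h)$ as $z\to\infty$ inside a gap, as one sees by using the line through $0$, on which $\ell'$ is bounded.

Put $G(w):=s(w-\pi i+u)s(w-\pi i-u)$. From \eqref{eq:s} we have
\begin{equation}\label{eq:G}
\frac{G(w+h/2)}{G(w-h/2)}=a(w),\qquad\frac{G(w+2\pi i)}{G(w)}=X+X^{-1}+Y+Y^{-1}.
\end{equation}
Define $g_{j,k}$ for $j,k\in\Z$ by $g_{0,0}:=e^{\pi iu/h}G$ and
\begin{equation}\label{eq:flip}
g_{j-1,k}=(1+YXQ^{-j})g_{j,k},\qquad g_{j,k-1}=(1+YX^{-1}Q^{-k})g_{j,k}.
\end{equation}
The two factors have the form $1+e^{2\pi i(w-v)/h}$, where $v=-u+2\pi ij$ and $v=u+2\pi ik$ are zeros of $a$. Let $\cG$ be the set of functions $g=\pm X^lQ^mY^ng_{j,k}$ with integer exponents. We call $(j,k)$ the \emph{type} of $g$.

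By \eqref{eq:s}, such a $g$ is $s(w+u-(2j+1)\pi i)\,s(w-u-(2k+1)\pi i)$ times a factor $\pm e^{(\alpha w+\beta)/h}$, and it satisfies the first equation of \eqref{eq:G}. For the two points $v$ above, its poles lie in the \emph{polar cones} $v-\Gamma_\theta$ and its zeros lie in the \emph{zero cones} $v+2\pi i+\Gamma_\theta$. A point is \emph{regular} for $g$ if it lies in none of these four cones. Near a regular point, \eqref{eq:Wor} gives, for small $\eta>0$,
\begin{equation}\label{eq:phase}
g(w)=\pm\exp\Bigl(\frac{V(w)}h+\frac1h\int_0^{-i\eta e^{i\theta}}\frac{V'(w+r)-V'(w-r)}{1+e^{2\pi ir/h}}\,dr+O(e^{-\delta/|h|})\Bigr)
\end{equation}
in the direction $\theta$. Here $V$ is independent of $h$ and $V'$ is a branch of $\log a$. We call $V$ the \emph{phase} of $g$ and $H_g:=\Re(e^{-i\theta}V)$ its \emph{height}. The same terms apply to $G$.

At infinity $V=\pm w^2/2+O(|w|)$, with the upper sign in the right gap and the lower sign in the left gap. In each gap the directions in which $H_g$ tends quadratically to $-\infty$ form a nonempty interval, which we call the right or left \emph{end}. For $0\le\theta\le\pi/2$ and $0<\beta<\pi/4$, the two ends contain
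\[
\nu_R:=-ie^{i\beta}\quad\text{and}\quad\nu_L:=-e^{i(\theta-\beta)}.
\]
The reflection $(w,h,u)\mapsto(-\bar w,-\bar h,\bar u)$ conjugates $G$ and $X$, and sends $Y$ and $Q$ to the inverses of their conjugates. It preserves $\cG$, exchanges the ends, and replaces $\theta$ by $\pi-\theta$.

\begin{lem}\label{lem:escape}
Let $0\le\theta\le\pi$. Every point at which $a\ne0$ is regular for some type. If $w_1$ is outside the polar cones of $g\in\cG$, there are paths from $w_1$ to the left end and to the right end which avoid these cones and along which $\Im(e^{-i\theta}w)$ is respectively nondecreasing and nonincreasing. On these paths $g=O(e^{(C-\delta|w|^2)/|h|})$.
\end{lem}
\begin{proof}
Start with a type whose polar cones miss $w$. If $w$ lies in a zero cone $v+\Gamma_\theta$ and $w\ne v$, then $w\notin v-\Gamma_\theta$. So we can raise the corresponding index without putting $w$ in a polar cone. After finitely many steps $w$ is regular.

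By \eqref{eq:flip} it follows that, outside its polar cones and the zeros of $a$, the function $g$ is locally a Laurent polynomial in $X,Y,Q$ times a function of the form \eqref{eq:phase}. Hence $g=O(e^{C/|h|})$ on compact sets disjoint from the polar cones; at the zeros of $a$ we use the maximum principle.

For $\theta\le\pi/2$, go far in the direction $i$ and then along $\nu_L$, or far in the direction $e^{i\theta}$ and then along $\nu_R$. For $\theta\ge\pi/2$ use the reflection.
\end{proof}

Put $Z(f):=\frac1h\int G(w)f(Y)\,dw$, integrated from the left end to the right end above all poles, and $Z_m:=Z(Y^m)$. Shifting the path by $2\pi i$ gives
\begin{equation}\label{eq:shift}
Z(f)=Z\bigl((X+X^{-1}+Y+Y^{-1})f(QY)\bigr).
\end{equation}
The function $g_0:=g_{0,-1}$ equals $s(w+u-\pi i)s(w-u+\pi i)e^{\pi iw/h}$. So \eqref{eq:s} gives
\begin{equation}\label{eq:g0}
g_0(0)=1,\quad g_0(h/2)=2\sinh\frac u2,\quad\frac1{G(h/2)}=\rho:=\frac{\sinh(\pi iu/h)}{\sinh(u/2)}.
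\end{equation}
For $|u|<2\pi$ define $I_-:=Z_0$, $I_+:=Z_0-Z_1$, and
\begin{equation}\label{eq:I0}
I_0:=\sum_{k=0}^{m-1}\prod_{l=1}^ka(lh)+\frac\rho h\int_{C_m}\frac{G(w)Y}{1+Y}\,dw.
\end{equation}
The path $C_m$ runs from the left end to the right end, above the poles of $G$ and the points $(k+\frac12)h$ with $k<m$, and below those with $k\ge m$. It exists for large $m$. The residue of $Y/(1+Y)$ at each of these points is $h/(2\pi i)$, so $I_0$ is independent of $m$ by \eqref{eq:G} and \eqref{eq:g0}. Thus $I_0$ and $I_\pm$ are holomorphic in $(u,h)$.

\begin{prop}\label{prop:integral}
If $Nh=u+2p\pi i$ with $p\ge1$, then
\[
J_N(E;e^h)=I_0+\rho\sum_{n=0}^{p-1}c_n\bigl(I_+-(1+Q^{n+1})I_-\bigr).
\]
\end{prop}
\begin{proof}
Put $r_n:=1/(1+Q^nY)$. For $k\ge N$ the function $G$ vanishes at $(k+\frac12)h=u+2p\pi i+(k-N+\frac12)h$. Taking $m\ge N$ in \eqref{eq:I0}, we get
\[
I_0=J_N(E;e^h)+\rho\bigl(Z_0-Z(r_0)\bigr).
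\]
For the same reason $Z(r_n)$ is defined for $0\le n<p$. We have $X=Q^{-p}$ and
\[
\frac{X+X^{-1}+Y+Y^{-1}}{1+Q^{n+1}Y}=(Q^p+Q^{-p}-Q^{n+1}-Q^{-n-1})r_{n+1}+Q^{-n-1}+Y^{-1}.
\]
The coefficient of $r_p$ is zero, so repeated use of \eqref{eq:shift} gives
\[
Z(r_0)=\sum_{n=0}^{p-1}c_n(Z_{-1}+Q^{-n-1}Z_0).
\]
The case $f=1$ of \eqref{eq:shift} says that $Z_{-1}=I_+-(X+X^{-1})I_-$. The formula now follows from $c_n(X+X^{-1}-Q^{-n-1})=c_{n+1}+c_nQ^{n+1}$, $c_0=1$ and $c_p=0$.
\end{proof}

\section{Approximating the three integrals}\label{sec:approx}
We write $f\approx\sum a_nh^n$ in the direction $\theta$ if there is a constant $C$ such that
\[
\Bigl|f(h)-\sum_{n<m}a_nh^n\Bigr|\le C^{m+1}m!\,|h|^m
\]
for all $m\ge0$ and all small $h$ with $\arg h$ near $\theta$. This relation is not affected by exponentially small errors. We use two classical theorems (see \cite{LR}).
\begin{itemize}
\item (Ramis--Sibuya) Suppose that bounded holomorphic functions on finitely many open sectors covering a punctured disk have exponentially small differences on the overlaps. Then there is one series $\Phi$ such that each of them is $\approx\Phi$.
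\item (Watson) Suppose that $f$ is holomorphic for $\theta_1<\arg h<\theta_2$, and that $f\approx\Phi$ in all these directions. Then $f=\cS_\vartheta\Phi$ whenever $\theta_1+\pi/2<\vartheta<\theta_2-\pi/2$.
\end{itemize}
In Watson's theorem the sector is unbounded, so the path of the inverse Laplace transform can pass arbitrarily close to $1/h=0$. Hence $\mathcal B\Phi$ has exponential type zero on the ray, and the Borel sum converges whenever $|\arg h-\vartheta|<\pi/2$.

\begin{lem}\label{lem:local}
Let $g$ have the form \eqref{eq:phase} with the plus sign near a point $w_0$. The following relations hold in the direction $\theta$.
\begin{enumerate}
\item Suppose that $c\ne-1,3$, $w_0\equiv\pm\varphi\bmod2\pi i$, and $V'(w_0)=0$. Integrate over a short segment through $w_0$ in the direction of steepest descent. For one of its two orientations,
\[
\tau_\pm^{-1}e^{-V(w_0)/h}\,\frac1h\int g\,dw\approx\Phi_\pm.
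\]
\item Suppose that $c\ne3$, $w_0=0$, $g\in\cG$, and $-2\pi<\Im V'(0)\le0$. Choose $\nu$ with $\Im\nu<0$ and $\Re(\nu V'(0))<0$. For small $\eta$, integrate along the segments from $w_+:=i\eta e^{i\theta}$ to $0$ and from $0$ to $w_-:=\nu\eta e^{i\theta}$. Then
\[
\frac1{h\,g(h/2)}\int\frac{gY}{1+Y}\,dw\approx\Phi_0.
\]
\item If $|a(0)|<1$ and $\eta$ is small, then $\sum_{k\le\eta/|h|}\prod_{l=1}^ka(lh)\approx\Phi_0$.
\end{enumerate}
\end{lem}
We prove this in Section~\ref{sec:local}. If a factor $e^w$ is inserted, the leading term in (1) is multiplied by $e^{\pm\varphi}$, and the expression in (2) remains bounded.

\subsection{The explicit formula}
Put $\Sigma:=S-\pi iu$, with $S$ as in \eqref{eq:ST}. For real $u$ we have $\int_0^\pi\log(c-2\cos y)\,dy=\pi|u|$, and the integrand is negative for $0<y<|\varphi|$. Hence
\begin{equation}\label{eq:Sigma}
\Sigma\in i\R\quad\text{and}\quad\Im\Sigma>\pi|u|\qquad(-\kappa<u<\kappa).
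\end{equation}

\begin{prop}\label{prop:explicit}
Let $-\kappa<u_0<\kappa$. There is $\varepsilon>0$ such that, for $|u-u_0|<\varepsilon$,
\[
I_0\approx\Phi_0\quad\text{and}\quad\tau_\pm^{-1}e^{\mp\Sigma/h}I_\pm\approx\Phi_\pm
\]
in all directions $|\theta|\le\varepsilon$. In all directions $|\theta-\pi|\le\varepsilon$ the same relations hold for
\[
I_0':=I_0-\rho I_-,\qquad I_+':=I_+-(1+X+X^{-1})I_-,\qquad I_-':=I_-.
\]
In each direction $0<\theta<\pi$, the functions $I_0$ and $I_\pm$ are $O(e^{C/|h|})$ for $u$ near $u_0$.
\end{prop}
The proof occupies Section~\ref{sec:explicit}.

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:med}]
We may assume $\varepsilon<\pi/4$. Let $\pi/2-\varepsilon<\vartheta<\pi/2$, and choose $\theta_2$ with $\vartheta+\pi/2<\theta_2<\pi$. By \eqref{eq:Sigma}, for $u$ near $u_0$ the functions $\rho e^{-\Sigma/h}$ and $(1+X+X^{-1})e^{-2\Sigma/h}$ are exponentially small in the direction $\theta_2$. So the relations for $I_0$ and $I_\pm$ in Proposition~\ref{prop:explicit} hold in the direction $\theta_2$ too.

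The sector $\varepsilon\le\arg h\le\theta_2$ has opening less than $\pi$, and in it our three normalized functions are $O(e^{C/|h|})$. Apply the Phragm\'en--Lindel\"of principle to their remainders of order $m$, divided by $h^m$. This shows that the relations hold in all directions $-\varepsilon\le\theta\le\theta_2$. Watson's theorem now gives
\[
I_0=\cS_\vartheta\Phi_0,\qquad I_\pm=\tau_\pm e^{\pm\Sigma/h}\cS_\vartheta\Phi_\pm
\]
for all $h$ with $|\arg h-\vartheta|<\pi/2$, and in particular for $h=(u+2p\pi i)/N$. Substitute this in Proposition~\ref{prop:integral}. Since $\sum_{n<p}c_n=J_p(E;Q)$ and
\[
\rho e^{\Sigma/h}=\frac{(1-Q^p)e^{S/h}}{2\sinh(u/2)},\qquad\rho e^{-\Sigma/h}=\frac{(1-Q^p)Q^{-p}e^{-S/h}}{2\sinh(u/2)},
\]
we obtain \eqref{eq:main}.

Exchanging the roles of $\theta=0$ and $\theta=\pi$ shows that $I_0'$ and $I_\pm'$ are given in the same way by $\cS_{\pi-\vartheta}$. For $p=1$, Proposition~\ref{prop:integral} can be written as
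\[
J_N(E;e^h)=I_0+\rho\bigl(I_+-(1+Q)I_-\bigr)=I_0'+\rho\bigl(I_+'+(1+Q^{-1})I_-\bigr).
\]
The mean of these two expressions is the formula of Corollary~\ref{cor:med}. For $u=0$ we have $Q=1$, $S=i\Vol(E)$ and $\tau_+=3^{-1/4}N^{1/2}$.
\end{proof}

\subsection{An arbitrary parameter}\label{sub:all}
Let $\xi$, $\varphi$, $S$ and $\tau_\pm$ be as in Theorem~\ref{thm:all}. Choose $u\equiv\pm\xi\bmod2\pi i$ such that
\begin{equation}\label{eq:u}
0<\Im u\le\pi\quad\text{or}\quad u>0.
\end{equation}
Then $0$ is regular for $g_0$ in every direction $0\le\theta<\pi$.

Let $\cM$ be the $\Z[X^{\pm1},Q^{\pm1}]$-module generated by the vectors $\frac1h\int g(w)(1,e^w)\,dw$ with $g\in\cG$, integrated from the left end to the right end above the polar cones. By \eqref{eq:flip}, each $g$ is a Laurent polynomial times $g_{n,n}$ for large $n$. By \eqref{eq:G}, $g_{n,n}(w+2\pi in)$ is a monomial times $g_{0,0}(w)$. Moreover \eqref{eq:shift} remains true with the factor $e^w$. Hence $\cM$ is generated by the two vectors $\mathbf Z_0$ and $\mathbf Z_1$ belonging to $g_{0,0}$ and $Yg_{0,0}$. We also put
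\[
\mathbf I:=\frac1h\int\frac{g_0(w)Y}{1+Y}(1,e^w)\,dw,
\]
where the path passes above the polar cones and crosses the line $h\R$ only at $0$.

Put $\Lambda:=S\Z+2\pi iu\Z+4\pi^2\Z$. A finite sum $\sum n_\omega e^{-\omega/h}$ with $n_\omega\in\Z$ and $\omega\in\Lambda$ is \emph{small} in the direction $\theta$ if $\Re(e^{-i\theta}\omega)>0$ whenever $n_\omega\ne0$. A \emph{$\theta$-fraction} is a quotient $P_1/(1+P_2)$ of such sums with $P_2$ small. We expand it by the geometric series, and call it small if $P_1$ is small. A $\theta$-fraction that tends to $0$ along all rays near $\theta$ is small, because along all but finitely many rays one term of $P_1$ dominates the others.

\begin{prop}\label{prop:general}
Let $0\le\theta<\pi$. There are $F_0\in\mathbf I+\cM$ and $F_\pm\in\cM$ with the following properties in all directions near $\theta$.
\begin{enumerate}
\item The first components of $F_0$ and $\tau_\pm^{-1}e^{\mp S/h}F_\pm$ are $\approx2\sinh(u/2)\Phi_0$ and $\approx\Phi_\pm$. The vector $F_0$ is bounded, and $\tau_\pm^{-1}e^{\mp S/h}F_\pm\to(1,e^{\pm\varphi})$.
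\item The vectors $\mathbf Z_0$ and $\mathbf Z_1$ are combinations of $F_+$ and $F_-$ whose coefficients are $\theta$-fractions in $X$ and $Q$.
\end{enumerate}
\end{prop}

\begin{lem}\label{lem:RH}
Suppose that $e^{i\vartheta}\R\cap\Lambda=\{0\}$. Let rays $\theta_1>\dots>\theta_n$ in its interior divide the half-plane $|\arg h-\vartheta|\le\pi/2$ into closed sectors $U_0,\dots,U_n$. For small $h$ in a slightly larger sector than $U_k$, let $y_k$ be a holomorphic row vector whose entries satisfy $h^{\alpha_\sigma}y_{k,\sigma}\approx\Psi_\sigma$. Here $\alpha_\sigma\in\{0,\frac12\}$ and the series $\Psi_\sigma$ do not depend on $k$. Suppose that $y_k=y_{k-1}M_k$ near the ray $\theta_k$, where the entries of $M_k-1$ are small $\theta_k$-fractions.

Then each $\Psi_\sigma$ is Borel summable in the direction $\vartheta$. On each ray of $U_k$ inside the open half-plane, for small $h$,
\[
y_k=\bigl(h^{-\alpha_\sigma}\cS_\vartheta\Psi_\sigma\bigr)_\sigma\,(1+D),
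\]
where $D$ is an absolutely convergent sum of integer multiples of products of terms of the matrices $M_j-1$. For each $L$, all but finitely many of its terms are $O(e^{-L/|h|})$ on the ray.
\end{lem}
These two statements are proved in Sections~\ref{sec:general} and~\ref{sec:RH}.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Proposition~\ref{prop:general} for $\theta=0$ covers an interval of directions $(-\varepsilon,\varepsilon)$ with $\varepsilon<\pi/2$. Take $\vartheta\in(\pi/2-\varepsilon,\pi/2)$ with $e^{i\vartheta}\R\cap\Lambda=\{0\}$, which excludes countably many values. By compactness we can divide the half-plane $|\arg h-\vartheta|\le\pi/2$ into sectors $U_k$, each with a triple $(F_{k,\sigma})_{\sigma=0,+,-}$ as in Proposition~\ref{prop:general}. Put $S_0:=0$ and $S_\pm:=\pm S$, and let $y_{k,\sigma}$ be the first component of $e^{-S_\sigma/h}F_{k,\sigma}$.

The difference $F_{k,\sigma}-F_{k-1,\sigma}$ lies in $\cM$. By (2) it equals $m_{+\sigma}F_{k-1,+}+m_{-\sigma}F_{k-1,-}$, with $\theta_k$-fractions $m_{\pm\sigma}$ in $X$ and $Q$. By (1) it is $o(h^{-1/2}e^{S_\sigma/h})$ near the ray $\theta_k$. Since the vectors $(1,e^{\pm\varphi})$ are independent, $m_{\pm\sigma}e^{(S_\pm-S_\sigma)/h}$ tends to $0$, and so it is small. Thus Lemma~\ref{lem:RH} applies.

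The row of $M_k-1$ indexed by $0$ vanishes. The terms of its $(\sigma',\sigma)$ entry are monomials in $X$ and $Q$ times $e^{(S_{\sigma'}-S_\sigma)/h}$. Both properties pass to products. Choose $k$ so that $U_k$ contains the ray $\arg h=\arg\xi$. On this ray, the first components of $F_{k,\pm}$ and the difference between the first component of $F_{k,0}$ and $2\sinh(u/2)\cS_\vartheta\Phi_0$ are therefore combinations of the two functions $\tau_\pm e^{\pm S/h}\cS_\vartheta\Phi_\pm$. The coefficients are convergent series in $X$ and $Q$ with integer coefficients, and only finitely many of their terms exceed any given $e^{-L/|h|}$.

Now let $h=\xi/N$. By \eqref{eq:HL}, \eqref{eq:G} and \eqref{eq:g0},
\[
2\sinh(u/2)\,J_N(E;e^h)=\sum_{l=0}^{N-1}g_0\bigl((l+\tfrac12)h\bigr).
\]
The point $\xi$ is one of $u+2\pi ij$ $(j\ge0)$ or $-u+2\pi ij$ $(j\ge1)$. So for large $n$ the polynomial $g_0/g_{n,n}$ has the factor $1+e^{2\pi i(w-\xi)/h}$, which equals $1+Y$. Hence $g_0Y/(1+Y)$ is $g_{n,n}$ times a Laurent polynomial that does not depend on $N$. Move the path of $\mathbf I$ above the polar cones of $g_{n,n}$. The residues give the sum above, so this sum is the first component of a fixed element of $\mathbf I+\cM=F_{k,0}+\cM$. By (2) and the previous paragraph we get \eqref{eq:all}, with series in $X$ and $Q$ as coefficients.

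Finally, at $h=\xi/N$ the number $X$ is a power of $Q$ whose exponent is independent of $N$. If $\Re\xi>0$, then $|Q|=e^{-\delta N}$ with $\delta>0$, and the series become convergent elements of $\Z((Q))$. If $\Re\xi=0$, all monomials have modulus $1$ on the ray, so only finitely many occur.
\end{proof}

\section{Topological interpretations of the three terms}\label{sec:top}
Let $0<u<\kappa$. On the segment $(0,2\pi i)$ the function $\Li_2(e^{u-w})-\Li_2(e^{u+w})-uw$ is a primitive of $\log a$, and its value at $\pi i$ is $-\pi iu$. Hence \eqref{eq:ST} becomes
\[
S=\Li_2(e^{u-\varphi})-\Li_2(e^{u+\varphi})-u\varphi,\qquad T=\frac2{\sqrt{(c+1)(c-3)}}.
\]
These are the functions of \cite{M1}. It is shown there that they give the Chern--Simons invariant and the adjoint Reidemeister torsion of an irreducible $\mathrm{SL}(2;\C)$ representation of $\pi_1(S^3\setminus E)$ whose meridian has eigenvalues $e^{\pm u/2}$.

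Changing the sign of the square root replaces $\varphi$ by $-\varphi$ and gives the other irreducible representation with these eigenvalues. It accounts for $\Phi_-$. The series $\Phi_0$ belongs to the abelian representation, and its constant term is $1/\Delta(E;e^u)$, where $\Delta$ is the Alexander polynomial. Our theorems show that this term is always present with coefficient $1$, even when $J_N$ grows exponentially.

\section{Proof of Lemma~\ref{lem:local}}\label{sec:local}
In (1) and (2), drop the error term from \eqref{eq:phase}. This changes the normalized integrals by exponentially small amounts. The resulting integrand and the path make sense for every real $\theta$, and the normalized integrals are bounded. By Cauchy's theorem, a small change of $\theta$ changes them by exponentially small amounts. In (1), a full turn of $h$ reverses the path and changes the sign of $\tau_\pm$, so the normalized integral returns to itself. By the Ramis--Sibuya theorem it remains only to identify the asymptotic series.

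Expanding in $r$ shows that the integral term of \eqref{eq:phase} has the expansion $\sum_{n\ge1}b_nh^{2n-1}V^{(2n)}$. Since $V''(\pm\varphi)=\mp2\sinh\varphi$, Laplace's method gives (1). At $-\varphi$ we use the substitution $(w,h)\mapsto(-w,-h)$.

For (2), put $w=hz$ and $b:=V'(0)$, so that $e^b=a(0)$. Then $g(hz)/g(h/2)$ has an expansion $e^{b(z-1/2)}\sum_nP_n(z)h^n$ with polynomials $P_n$. By the difference equation, at $z=k+\frac12$ this is the Taylor series of $\prod_{l=1}^ka(lh)$. The integrand decays exponentially in $|z|$ on both segments, uniformly in $h$, so we may integrate term by term from $i\infty$ to $\nu\infty$. Shifting the path by $1$ crosses one pole and gives
\[
\int e^{b(z-1/2)}\frac{e^{2\pi iz}}{1+e^{2\pi iz}}\,dz=\frac1{1-e^b}.
\]
Differentiating in $b$, we see that the integral with the factor $P_n(z)$ is the rational continuation of $\sum_{k\ge0}P_n(k+\frac12)a(0)^k$. This is the coefficient of $h^n$ in $\Phi_0$.

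For (3), let $|a(w)|\le r<1$ for $|w|\le2\eta$. For $k\ge1$ the $k$-th product is bounded by $r^k$ on $|h|\le2\eta/k$. By Cauchy's estimates, its Taylor remainder of order $m$ is at most $2r^k(k|h|/\eta)^m$ if $k\le\eta/|h|$. If $k>\eta/|h|$, the same bound holds for its Taylor polynomial of degree less than $m$. The claim follows because $\sum_kk^mr^k\le C^{m+1}m!$. \qed

\section{Proof of Proposition~\ref{prop:explicit}}\label{sec:explicit}
We first take $u=u_0$ and $\theta=0$, and write $w=x+iy$. The strip $0<y<2\pi$ and the quadrant $\{x>|u|,\ y\le0\}$ are regular for $G$. The phase is $V=\int_{\pi i}^w\log a$, so that $V(2\pi i+\varphi)=\Sigma=-V(-\varphi)$.

In the strip the height $H=\Re V$ vanishes on the imaginary axis and is symmetric about the line $y=\pi$. We have $\partial_xH=\log|a|$ and $\partial_yH=-\Im V'$. Since $\Im a=-2\sinh x\sin y$, the derivative $\partial_yH$ has the sign of $x$ for $0<y<\pi$. As $|u|<\kappa$, there is $x_0>|u|$ with $|a|<1$ on $[0,x_0]$. Then the continuous extension of $H$ to the real axis is negative on $(0,x_0]$.

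For small $\eta>0$ define a path $L$ from the left end to $x_0$ as follows.
\begin{enumerate}
\item Come in along a ray of direction $\nu_L$ to a point far to the left on the line $y=\pi$. Follow this line, on which $a>1$, to $x=-\eta$.
\item Go down to $-\varphi-\eta+i\eta$. Cross the saddle point $-\varphi$ along the segment of steepest descent to $-\varphi+\eta-i\eta$.
\item Go down almost to the real axis, then horizontally to $x=x_0$, then down to $x_0$.
\end{enumerate}
By the facts above, $H<0$ on $L$ except at $-\varphi$. In the quadrant we have
\[
V'=w-\pi i+\log(1-e^{u-w})+\log(1-e^{-u-w}).
\]
So $\Im V'\le y-\delta$ and $\Re V'\le x+2$ for $x\ge x_0$. Hence $H$ decreases along a path $R$ that starts vertically downward from $x_0$ and continues along $\nu_R$ with small $\beta$. All these strict inequalities persist when $u$ and $\arg h$ are perturbed slightly.

\emph{The integral $I_-$.} Integrate over $L\cup R$. Up to an exponentially small error only the saddle point $-\varphi$ contributes. It is crossed in the direction $e^{-i\pi/4}$, which is the argument of $\tau_-$ for $h>0$. Lemma~\ref{lem:local}(1) gives the assertion.

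\emph{The integral $I_+$.} Obtain $L^*$ from $L$ by reflecting parts (2) and (3) in the line $y=\pi$. Compute $Z_0$ on $L^*\cup(R+2\pi i)$ and $Z_1$ on $L\cup R$. By \eqref{eq:G},
\[
hI_+=\int_{L^*}G\,dw+\int_RG\,(X+X^{-1}+Y^{-1})\,dw-\int_LGY\,dw.
\]
For $h>0$ and real $u$ we have $|X|=1$ and $|Y|=e^{-2\pi y/h}$. So the last two integrals are exponentially small. So is the part of the first integral away from $2\pi i+\varphi$; near the endpoint $x_0+2\pi i$ this follows from \eqref{eq:G} and $H(x_0)<0$. The saddle point $2\pi i+\varphi$ is crossed in the direction $e^{i\pi/4}$, which is the argument of $\tau_+$. Lemma~\ref{lem:local}(1) applies again.

\emph{The integral $I_0$.} In \eqref{eq:I0} take $m=\lfloor x_0/|h|\rfloor$. Let $C_m$ be $L\cup R$, modified near $x_0$ so that it crosses $h\R$ orthogonally at $mh$. On this path $|Y/(1+Y)|\le2\min\{1,|Y|\}$, so the integrand is exponentially small even at $-\varphi$. The exponential growth rate of $\rho$ tends to $0$ as $(u,\arg h)\to(u_0,0)$. Thus the integral term is exponentially small. Since $|a|<1$ near $[0,x_0]$, the terms of the sum with $k>\eta/|h|$ are exponentially small too. Now use Lemma~\ref{lem:local}(3).

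For $\theta=\pi$ reflect all paths in the imaginary axis, which replaces $Y$ by $Y^{-1}$. The same estimates then apply to $Z_0$, to $Z_{-1}-Z_0$, and to \eqref{eq:I0} with the kernel $-1/(1+Y)$. These three functions are $I_-'$, $I_+'$ and $I_0'$; for the second we use \eqref{eq:shift} with $f=1$. The Gaussian factors of $Z_0$ and $Z_{-1}-Z_0$ now have arguments $-3\pi/4$ and $-\pi/4$, which are those of $\tau_-$ and $\tau_+$ for $\arg h=\pi$.

Finally let $0<\theta<\pi$. The point $e^{i\theta}$ is outside the polar cones of $G$. Take $m=\lfloor1/|h|\rfloor$, and let $C_m$ be a short segment through $mh$ orthogonal to $h$, continued by the paths of Lemma~\ref{lem:escape}. This gives the bound $O(e^{C/|h|})$ for all three integrals. \qed

\section{Proof of Proposition~\ref{prop:general}}\label{sec:general}
In this section all integrals carry the vector factor $(1,e^w)$. For $g\in\cG$ and a regular point $w$, let $P(g,w)$ be $1/h$ times the integral of $g$ from $w$ to the right end, along a path avoiding the polar cones. The complement of these cones is simply connected, so $P$ is well defined. It is additive in $g$, and modulo $\cM$ we may use the left end instead. Let $\lambda(g,w)$ be the infimum of the real numbers $\lambda$ such that
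\[
P(g,w)\in\cM+O(e^{\lambda/|h|})
\]
in the direction $\theta$.

\begin{lem}\label{lem:descent}
We have $\lambda(g,w)\le H_g(w)$.
\end{lem}
\begin{proof}
The proof works for every $u\in\C$, so by reflection we may assume $0\le\theta\le\pi/2$. We use two operations.

(a) \emph{Moving the point.} If a regular path joins $w$ to $w'$, then $\lambda(g,w)$ is at most the larger of $\lambda(g,w')$ and the maximum of $H_g$ on the path. If the path leads to an end, $\lambda(g,w)$ is at most this maximum.

(b) \emph{Changing the type.} The types for which $w$ is regular form a product of two intervals of integers. Suppose that $w$ is regular for two adjacent types, which differ by the factor $1+e^{2\pi i(w-v)/h}$. Then $w\notin v+\R e^{i\theta}$. So one of the functions $e^{\pm2\pi i(w-v)/h}$, say $Y_v$, is exponentially small at $w$. A function $g$ of one type equals $g'(1+Y_v)^{\pm1}$, where $g'\in\cG$ has the other type and the same phase near $w$. Hence
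\[
g=g'+g'Y_v\qquad\text{or}\qquad g=\sum_{n<m}g'(-Y_v)^n+g(-Y_v)^m.
\]
The terms containing $g'$ have height at most $H_g(w)$ at $w$. On one of the two paths of Lemma~\ref{lem:escape} the function $Y_v$ stays exponentially small, so $\lambda(gY_v^m,w)\to-\infty$ as $m\to\infty$.

Consequently, to prove a bound $\lambda(g,w)\le H_g(w)+D$ with a constant $D\ge0$, it suffices to treat generic $w$ and, at each such $w$, one regular type of our choice.

\emph{Some constant $D$ works.} Choose the type whose polar cones lie below the horizontal line through $w$ and whose zero cones lie above it. Fix $x_1>|\Re u|$ so large that, on each half-plane $\pm\Re w\ge x_1$, we have $\log|a|\ge1$ and $\log a\mp w$ varies by at most $1/4$. On the horizontal line put
\[
\psi:=\partial_xH_g=\cos\theta\,\log|a|+\sin\theta\,\Im V'.
\]

If $\Re w\le-x_1$, the ray $w+t\nu_L$ is regular, and along it
\[
\frac{dH_g}{dt}\le-\Re\bigl(e^{-i\beta}V'(w)\bigr)-t\cos(\theta-2\beta)+\frac14.
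\]
This is negative for small $\beta$.

If $\Re w\ge x_1$ and $\psi(w)\le0$, then $\Re V'(w)\ge1$ implies $\Im(e^{-i\theta}V'(w))\le-1$. The ray $w+t\nu_R$ is regular, and along it
\[
\frac{dH_g}{dt}\le\Im\bigl(e^{i(\beta-\theta)}V'(w)\bigr)-t\cos(\theta-2\beta)+\frac14.
\]
This too is negative for small $\beta$. If $\Re w\ge x_1$ and $\psi(w)>0$, move to the left, which lowers the height, until either $\psi=0$ or the real part is $x_1$.

There remains the case $|\Re w|\le x_1$. Since $a=-e^{-w}(1-e^{w-u})(1-e^{w+u})$, the function $\Im V'$ varies by at most $2\pi$ on the line. Also $\int_{-x_1}^{x_1}\bigl|\log|a|\bigr|\,dx$ is bounded independently of the line. So, if $\psi_1$ is the value of $\psi$ at real part $x_1$, we have $\int_{-x_1}^{x_1}|\psi-\psi_1|\,dx\le D$ with $D$ independent of $g$ and $w$. Move to real part $x_1$ if $\psi_1\le0$, and to real part $-x_1$ otherwise. The height rises by at most $D$, and one of the two rays above leads to an end.

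\emph{The constant can be lowered.} We show that there is $\delta>0$, independent of $g$ and $w$, such that a regular descending path from $w$ lowers the height by at least $\delta$.

Suppose first that $\bigl|\log|a(w)|\bigr|\ge1$. Choose a type for which the generic line $w+\R e^{i\theta}$ is regular. For $\theta<\pi/2$ we put the polar cones below this line and the zero cones above it, and for $\theta=\pi/2$ any type will do. The derivative of $H_g$ along the line is $\log|a|$. It keeps its sign and has modulus at least $1/2$ over a fixed distance from $w$. This gives the path.

The other points $w$ form a set that is compact modulo $2\pi i$ and contains no zero of $a$. By Lemma~\ref{lem:escape} there is $r>0$ such that the closed disk of radius $r$ about any of them is regular for some type. Follow a path of steepest descent, continued through any critical points, until it reaches the boundary of the disk. The height falls by $\int|V'|\,|dw|$. Now $|V'|\ge\operatorname{dist}(\log a,2\pi i\Z)$, and the right side is a fixed continuous periodic function with isolated zeros. So the fall has a uniform positive lower bound.

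By (a), any valid constant $D$ can therefore be replaced by $\max\{0,D-\delta\}$. After finitely many steps we reach $D=0$.
\end{proof}

\emph{Construction of $F_\pm$.} By \eqref{eq:g0}, the phases of the functions $g_0Y^m$ near $0$ are the branches of $\int_0^w\log a$. Using (b), we can continue them along any path avoiding the zeros of $a$. So there is $g\in\cG$, regular at $\pm\varphi$, with $V'(\pm\varphi)=0$ and $V(\pm\varphi)=\pm S$. The integral in Lemma~\ref{lem:local}(1) is $P(g,w_1)-P(g,w_2)$, where the endpoints $w_1,w_2$ are lower than the saddle point. By Lemma~\ref{lem:descent} it differs from an element $F_\pm\in\cM$ by a relatively exponentially small amount.

\emph{Construction of $F_0$.} Choose $m$ so that $g_0Y^m$ satisfies the hypothesis of Lemma~\ref{lem:local}(2), and put $g:=g_0(-Y)^m$. Then $g(h/2)=2\sinh(u/2)$. Replacing $g_0$ by $g$ changes $\mathbf I$ by an element of $\cM$, since $1+Y$ divides $(-Y)^m-1$. Extend the two segments of Lemma~\ref{lem:local}(2) by the paths of Lemma~\ref{lem:escape}, from $w_+$ to the left end and from $w_-$ to the right end. On these paths expand $Y/(1+Y)$ as
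\[
Y-Y^2+\cdots\qquad\text{and}\qquad1-Y^{-1}+\cdots
\]
respectively. After enough terms, the remainders give exponentially small integrals. Each of the finitely many other terms is in $\cG$ and has negative height at $w_\pm$. By Lemma~\ref{lem:descent} its integral is exponentially small modulo $\cM$. This gives $F_0$ and proves (1).

\emph{Proof of (2).} Write $(F_+,F_-)=(\mathbf Z_0,\mathbf Z_1)C$, where the vectors are columns and $C$ is a matrix over $\Z[X^{\pm1},Q^{\pm1}]$. Put $d:=\det C$ and $W:=\det(\mathbf Z_0,\mathbf Z_1)$. We must show that one monomial of $d$ dominates in the direction $\theta$, and that its coefficient is $\pm1$.

The construction of $F_\pm$ uses finitely many paths and strict inequalities. So the same $C$ works for all nearby $(u,\arg h)$, and uniformly for these
\begin{equation}\label{eq:det}
|W\,d|\sim\bigl|\tau_+\tau_-(e^{\varphi}-e^{-\varphi})\bigr|=2\pi/|h|.
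\end{equation}
Since $W$ is holomorphic, $d$ does not vanish there for small $h$. The corresponding points $(\log X,\log Q)$ fill the distant part of an open cone in $\C^2$ around the vector $\mathbf v:=e^{-i\theta}(2\pi iu,-4\pi^2)$.

Suppose that at least two monomials of $d$ have maximal growth along $\mathbf v$. Their sum $d_0$ has a zero in $(\C^*)^2$. After division by a positive constant depending on $r$, the function $z\mapsto d(e^{r\Re\mathbf v}z)$, with coordinatewise multiplication, converges locally uniformly to $d_0(z)$ as $r\to\infty$. By Hurwitz's theorem it has zeros $z_r$ in a fixed compact subset of $(\C^*)^2$. For a suitable branch of the logarithm, $r\Re\mathbf v+\log z_r$ is at bounded distance from $r\mathbf v$. For large $r$ it lies in the cone, which is a contradiction.

So a single monomial dominates. Let $n_0$ be its coefficient. By \eqref{eq:det}, along the ray $\arg h=\theta$ we have
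\[
|hW|\sim2\pi|n_0|^{-1}e^{b/|h|}
\]
for some real $b$. Hence $|n_0|$ depends only on $(u,\theta)$, and not on the choices made. It is locally constant, since the same monomial of the same $d$ dominates nearby. The set of $(u,\theta)$ satisfying \eqref{eq:u}, $c\ne-1,3$ and $0\le\theta<\pi$ is connected, so $|n_0|$ is constant.

For $0<u<\kappa$ and $\theta=0$, the estimates for $Z_0$ and $Z_0-Z_1$ in Section~\ref{sec:explicit} apply equally with the factor $e^w$. They give $|hW|\sim2\pi$. Therefore $|n_0|=1$, and the entries of $C^{-1}$ are $\theta$-fractions. \qed

\section{Proof of Lemma~\ref{lem:RH}}\label{sec:RH}
Put $t:=e^{i\vartheta}/h$ and write the exponentials as $e^{-\omega t}$. Then no nonzero exponent $\omega$ is real, and $U_0,\dots,U_n$ are ordered by increasing $\arg t$.

\emph{Removing the jumps.} For a matrix series $D=\sum D_\omega e^{-\omega t}$ put $\|D\|_t:=\sum|D_\omega|\,|e^{-\omega t}|$, using the operator norm. Let $\Pi_+D$ be the part of $D$ with $\Im\omega\le0$, and let $\Pi_-D$ be the rest. We solve
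\begin{equation}\label{eq:iter}
D_k=(M_k-1)C_k,\qquad C_k=1+\sum_{j>k}\Pi_-D_j-\sum_{j\le k}\Pi_+D_j
\end{equation}
for $D_1,\dots,D_n$ and $C_0,\dots,C_n$ by iteration, starting from $D_j=0$.

Given $t\in U_k$ with $\Re t>0$, let $t_j$ be the point of the $j$-th dividing ray with $\Re t_j=\Re t$. The terms kept by $\Pi_+$ do not grow as $\Im t$ increases, and those kept by $\Pi_-$ do not grow as $\Im t$ decreases. Hence
\[
\|C_k-1\|_t\le\sum_j\|D_j\|_{t_j}.
\]
This holds in particular for $t=t_k$. Also $\sum_j\|M_j-1\|_{t_j}=O(e^{-\delta\Re t})$. So the iteration is a contraction for large $\Re t$, and $\|C_k-1\|_t=O(e^{-\delta\Re t})$ on $U_k$.

Each term of $C_k-1$ is, up to sign, a product of terms of $M_{j_1}-1,\dots,M_{j_m}-1$, with exponents $\omega_1,\dots,\omega_m$ say. By induction on $m$, its exponent $\omega=\sum\omega_l$ satisfies
\begin{equation}\label{eq:support}
\Re(\omega t)\ge\sum_{l=1}^m\Re(\omega_lt_{j_l})\qquad(t\in U_k).
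\end{equation}
For fixed $t$, only finitely many products have right side below a given bound.

By \eqref{eq:iter} we have $C_{k-1}=M_kC_k$. So the vectors $y_kC_k$ agree on the dividing rays and define one holomorphic vector $\mathcal F$ on a half-plane $\Re t\ge r$, with $\mathcal F=O(|t|^{1/2})$. Expanding $C_k^{-1}$ as a geometric series, we see that $y_k=\mathcal FC_k^{-1}$ has the required form. It remains to identify $\mathcal F$ with the vector of Borel sums.

\emph{Turning the half-plane.} The same construction, with the same matrices $M_k$, applies to $\vartheta+\eta$ for small real $\eta$. Call the result $\mathcal F_\eta$. Fix $L>0$. The inequality \eqref{eq:support} holds for the new problem, with each $t_j$ replaced by a positive multiple close to $t_j$. So there is a finite set of products, independent of small $\eta$, outside which only exponents with $\Re\omega>L$ contribute on the positive $t$-axis. No nonzero exponent is real, so for small $\eta$ the projections act on this finite set exactly as they do for $\eta=0$. Hence, for sufficiently small $\eta$,
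\begin{equation}\label{eq:turn}
\mathcal F-\mathcal F_\eta=O(e^{-Lt})\qquad(t\to+\infty).
\end{equation}

\emph{The Borel transform.} Put $f:=t^{-2}h^{\alpha_\sigma}\mathcal F_\sigma$, which is $O(|t|^{-3/2})$ on the half-plane. By Laplace inversion,
\[
f(t)=\int_0^\infty e^{-\zeta t}b(\zeta)\,d\zeta,\qquad b(\zeta):=\frac1{2\pi i}\int_{r-i\infty}^{r+i\infty}f(t)e^{\zeta t}\,dt=O(e^{r\zeta}).
\]
The function $B(\zeta):=\int_r^\infty f(t)e^{\zeta t}\,dt$ is defined for $\Re\zeta<0$. Rotating the path extends it to $\C\setminus[0,\infty)$, and its boundary values on $(0,\infty)$ differ by $2\pi i\,b$.

The corresponding function $B_\eta$ for $\mathcal F_\eta$ is holomorphic off a slightly turned ray. By \eqref{eq:turn}, $B-B_\eta$ is holomorphic for $\Re\zeta<L$. Using both signs of $\eta$, we see that both boundary values of $B$ are analytic on $(0,L)$. Since $L$ is arbitrary, $b$ is analytic on $(0,\infty)$.

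Finally, $t^2f\approx\Psi_\sigma$ on the positive axis. Let $\hat b$ be the Borel transform of $\Psi_\sigma$, regarded as a series in $1/t$. It converges near $0$, and for small $\eta>0$
\[
f(t)=\int_0^\eta e^{-zt}\hat b(z)\,dz+O(e^{-\delta t}).
\]
Thus $B(\zeta)-\int_0^\eta\hat b(z)\frac{e^{(\zeta-z)r}}{z-\zeta}\,dz$ is holomorphic near $0$. Comparing jumps gives $b=\hat b$ near $0$. So $b$ is the analytic continuation of $\hat b$ along the ray, it grows at most exponentially, and $h^{\alpha_\sigma}\mathcal F_\sigma=\cS_\vartheta\Psi_\sigma$. \qed

\end{document}
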